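# A short proof of Gelfand–Shilov regularity for semilinear elliptic equations of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Pilipović and Prangoski proved decay and ultradifferentiable regularity for Sobolev solutions of $a(x,D)u=f+F[u]$, where $a$ is an elliptic symbol of infinite order and $F[u]$ is a power series in $u$. We give a short self-contained proof that uses no symbolic calculus, parametrix or commutators. Testing the equation against Gaussians gives a scalar convolution inequality, and one induction on truncated weights finishes the argument. The proof also gives more: the solution belongs to the test function space $\mathcal S^*$ even when the series is infinite.

## 1. The theorem

### Setting

We work in the setting of [2], which we quote in its arXiv version. For a positive sequence $B_p$ with $B_0=1$, put
$$B_\alpha=B_{|\alpha|},\qquad B(t)=\sup_{p\ge0}\log\frac{t^p}{B_p}\quad(t\ge 0).$$
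Write $B_p\subset B_p'$ if $B_p\le CL^pB_p'$ for some $C,L>0$.

Three sequences $A_p$, $M_p$, $\tilde M_p$ are given. Each of them satisfies $B_0=B_1=1$ and

- (M.2) $B_{p+q}\le CH^{p+q}B_pB_q$ for some $C,H\ge1$;
- (M.3)′ $\sum_p B_p/B_{p+1}<\infty$;
- (M.4) $B_p/p!$ is logarithmically convex.

Moreover, $M_p\subset\tilde M_p$, and $A_p\subset M_p^\rho$ for a fixed $\rho\in(0,1]$. As in [2, 10], $M_p$ also satisfies the stronger condition (M.3), $\sum_{p\ge q}M_p/M_{p+1}\le CqM_q/M_{q+1}$ for $q\geq 1$, which none of our estimates uses.

There are two cases. In the *Beurling case* put $N_p=\tilde M_p$. In the *Roumieu case* put $N_p=\tilde M_pk_1\cdots k_p$, where $0<k_p\uparrow\infty$ is a given sequence. In both cases $M_p\subset N_p$ and $\inf_pN_p>0$. One convention lets us treat them together:

> **"For extreme $r$"** means "for all sufficiently large $r$" in the Beurling case, and "for all sufficiently small $r>0$" in the Roumieu case.

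This notion is unchanged by substitutions $r\mapsto cr^\theta$ with fixed $c,\theta>0$. Constants $C$ may depend on the data and on parameters such as $r,h,m$, but never on points or multi-indices.

The space $\mathcal S^*$ consists of the smooth functions $\varphi$ on $\mathbb R^d$ such that, for extreme $r$,
$$|\partial^\alpha\varphi(x)|\le Cr^{-|\alpha|}M_\alpha e^{-M(r|x|)}\qquad(x\in\mathbb R^d,\ \alpha\in\mathbb N^d).$$

Write $w=(x,\xi)\in\mathbb R^{2d}$ and $\langle w\rangle=(1+|w|^2)^{1/2}$. The symbol $a$ is smooth, and there are $R_0,m_0,c>0$ such that, whenever $1/h$ and $m$ are extreme, for all $\alpha\in\mathbb N^{2d}$,
$$|\partial^\alpha a(w)|\le Ch^{|\alpha|}A_\alpha\langle w\rangle^{-\rho|\alpha|}e^{M(m|x|)+M(m|\xi|)}\qquad(w\in\mathbb R^{2d}),\tag{H1}$$
$$|\partial^\alpha a(w)|\le Ch^{|\alpha|}A_\alpha\langle w\rangle^{-\rho|\alpha|}|a(w)|\qquad(|w|\ge R_0),\tag{H2}$$
$$|a(w)|\ge c\,e^{N(m_0|x|)+N(m_0|\xi|)}\qquad(|w|\ge R_0).\tag{H3}$$
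Condition (H1) says that $a\in\Gamma^{*,\infty}_{A_p,\rho}$. Conditions (H2) and (H3) are the ellipticity of [2, Definition 2.1], where $m_0=1$ in the Roumieu case. We enlarge $R_0$ so that $R_0\ge1$ and $|a(w)|\ge1$ for $|w|\ge R_0$.

The nonlinearity is $F[u]=\sum_{|\beta|\ge2}p_\beta u^{|\beta|}$, with $\beta\in\mathbb N^d$, where for every $\delta>0$
$$|\partial^\alpha p_\beta(x)|\le C_\delta\,\delta^{|\alpha|+|\beta|}A_\alpha e^{N(\delta|x|)}.\tag{H4}$$
In [2] the right side has an additional factor $1/N_\alpha$, so (H4) follows from the hypothesis made there.

With $\hat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx$, put
$$\operatorname{Op}(a)\varphi(x)=a(x,D)\varphi(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(x,\xi)\hat\varphi(\xi)\,d\xi .$$
By [10], this operator and its transpose map $\mathcal S^*$ continuously into itself, and $\operatorname{Op}(a)$ is defined on $\mathcal S^{*\prime}\supset L^2$ by transposition. This gives the equation its meaning. It is the only fact we take from pseudodifferential theory.

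### The known result

**Theorem A** (Cappiello, Pilipović and Prangoski [2, Theorem 2.2]). *Assume (H1)–(H4), with the additional factor $1/N_\alpha$ in (H4). Let $f\in\mathcal S^*$, and let $u\in H^s(\mathbb R^d)$, $s>d/2$, solve*
$$a(x,D)u=f+F[u].\tag{1}$$

1. *For every $h>0$ (Beurling), respectively for some $h>0$ (Roumieu), $|u(x)|\le Ce^{-M(h|x|)}$. Moreover, $u$ is smooth and $\sup_\alpha\tilde h^{|\alpha|}\|\partial^\alpha u\|_\infty/N_\alpha<\infty$ for some $\tilde h>0$.*
2. *If $F[u]$ is a finite sum, then $u\in\mathcal S^*$.*

The proof in [2] is the only one I know of. It rests on a uniform version of the infinite-order symbolic calculus of [10], on the parametrix constructed in [3], and on Sobolev bounds for several families of composed operators. It then runs three commutator inductions in the style of [4]: one for decay, one for regularity with finite sums, and one for regularity with infinite sums. The Beurling case also requires the construction of auxiliary weight sequences.

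### What is new

We use none of this machinery, and we remove the finiteness assumption.

**Theorem 1.** *Assume (H1)–(H4). If $f\in\mathcal S^*$ and $u\in H^s(\mathbb R^d)$, $s>d/2$, solves (1), then $u\in\mathcal S^*$.*

Theorem 1 contains all of Theorem A. Part 2 is immediate. The decay in part 1 is the case $\alpha=0$ of the definition of $\mathcal S^*$, and the derivative bound follows from $M_p\subset N_p$.

The proof has two steps. First we test (1) against a Gaussian centred at the phase-space point $w$ and divide by the *number* $a(w)$. This replaces the parametrix (Section 3). Then we integrate the resulting inequality against the exponentials of $\min\{\Omega(|w|),|w|/R,n\}$, for a suitable concave $\Omega$, and induct on $n$. This gives decay and regularity together, in both cases and for any number of terms (Section 4).

Several ideas are borrowed. Estimating an operator through its matrix between wave packets is standard; see [8], and [5] for Gevrey symbols. Lemma 3 is a variant of the characterization of Gelfand–Shilov spaces in [9]. The norms in Section 4 are Wiener amalgam norms in the sense of Feichtinger [7]. Truncated exponential weights go back to Agmon [1], and our induction adapts the nonlinear continuity argument of Erdoğan, Hundertmark and Lee [6]. Everything we need from these sources is proved below.

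## 2. Elementary preliminaries

Associated functions $B(t)$ are nonnegative and nondecreasing, so $B(t+t')\le B(2t)+B(2t')$.

Let $B$ be $A$ or $M$. By (M.4), $p!\le B_p$ and $B_pB_q\le B_{p+q}$. In particular $\log t\le B(t)\le t$. By (M.2), $(t^p/B_p)^2\le C(Ht)^{2p}/B_{2p}$, so $2B(t)\le B(Ht)+C$. Iterating, for every $\theta\ge1$ there is $H_\theta$ with
$$\theta B(t)\le B(H_\theta t)+C.\tag{2}$$

The inclusions $A_p\subset M_p^\rho\subset M_p\subset N_p$ give, directly from the definitions, a constant $L$ with
$$\rho M(t)\le A(Lt^\rho)+C,\qquad \max\{M(t),N(t)\}\le A(Lt)+C.\tag{3}$$
Since $N(t)$ is convex in $\log t$ and $N(t)/\log t\to\infty$, we also have
$$N(t)-N(t/2)\to\infty\qquad(t\to\infty).\tag{4}$$

A *weight* is a continuous, concave, nondecreasing function $\nu$ on $[0,\infty)$ with $\nu(0)=0$. Weights are subadditive.

**Lemma 1.** *There is a weight $\omega$ with $\omega(t)=o(t)$ as $t\to\infty$ and $M(t)\le\omega(t)\le M(2t)+\log2$.*

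*Proof.* Take $\omega=\log E$, where $E(t)=\sum_pt^p/M_p$. The two bounds are immediate. The numbers $q_p=(p+1)M_p/M_{p+1}$ are nonincreasing by (M.4), and therefore tend to $0$ by (M.3)′. Since $E'(t)=\sum_pq_pt^p/M_p$,
$$t\,(E''E-E'^2)=\frac12\sum_{p,j}(p-j)(q_p-q_j)\frac{t^{p+j}}{M_pM_j}\le0.$$
So $\omega$ is concave. For every $\delta>0$ we have $p!/M_p=q_0\cdots q_{p-1}\le C_\delta\delta^p$, and hence $E(t)\le C_\delta e^{\delta t}$. ∎

**Lemma 2.** *Let $B$ be $A$ or $M$, and let $h,\tau>0$. Let $G=e^Q$, where $Q$ is a complex quadratic form on $\mathbb R^n$ with real part $-|Y|^2/2$. If $|\partial^\alpha\phi(Y)|\le h^{|\alpha|}B_\alpha e^{\tau|Y|}$ for all $\alpha$ and $Y$, then*
$$|\widehat{\phi G}(\zeta)|\le Ce^{-B(|\zeta|/(2h\sqrt n))},$$
*with $C$ independent of $\phi$.*

*Proof.* Cauchy's inequalities on polydiscs of radius $1/h$ give
$$|\partial^\alpha G(Y)|\le Ch^{|\alpha|}\alpha!\,e^{-|Y|^2/4}.\tag{5}$$
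By Leibniz' rule, $\|\partial^\alpha(\phi G)\|_{L^1}\le C(2h)^{|\alpha|}B_\alpha$. Integrating by parts $p$ times in the direction of the largest coordinate of $\zeta$ gives $(|\zeta|/\sqrt n)^p|\widehat{\phi G}(\zeta)|\le C(2h)^pB_p$. Now optimize over $p$. ∎

Let $g(y)=e^{-|y|^2/2}$ and $g_w(y)=e^{iy\cdot\xi}g(y-x)$. By (5), $g_w\in\mathcal S^*$. Write $(v,\psi)=\int v\bar\psi$, and use the same notation for its extension to $\mathcal S^{*\prime}\times\mathcal S^*$. The short-time Fourier transform is
$$Vv(w)=(v,g_w).$$
Thus $Vv(x,\cdot)$ is the Fourier transform of $v\,g(\cdot-x)$. Plancherel's theorem gives
$$(v,\psi)=\gamma\int Vv(w')\,(g_{w'},\psi)\,dw'\qquad(v,\psi\in L^2),\tag{6}$$
where $\gamma=(2\pi)^{-d}\pi^{-d/2}$. Finally, put
$$K_r(w)=e^{-M(r|w|)}.$$

**Lemma 3.** *(a) If $f\in\mathcal S^*$, then $|Vf|\le CK_r$ for extreme $r$.*

*(b) If $u\in L^2$ and $\sup_x\int|Vu(w)|\,e^{2M(\lambda|w|)}\,d\xi<\infty$ for extreme $\lambda$, then $u\in\mathcal S^*$.*

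*Proof.* (a) We have $M(m|x|/2)\le M(m|x+y|)+m|y|$. So, for extreme $m$,
$$|\partial^\alpha f(x+y)|\le Ce^{-M(m|x|/2)}m^{-|\alpha|}M_\alpha e^{m|y|}.$$
Lemma 2 with $G=g$ gives
$$|Vf(w)|\le Ce^{-M(m|x|/2)-M(m|\xi|/(2\sqrt d))}\le CK_{m/(4\sqrt d)}(w).$$

(b) We have $|\xi|^pe^{M(\lambda|x|)}\le\lambda^{-p}M_pe^{2M(\lambda|w|)}$. By Fourier inversion, $\varphi_x=u\,g(\cdot-x)$ is therefore smooth, with
$$\|\partial^\alpha\varphi_x\|_\infty\le C\lambda^{-|\alpha|}M_\alpha e^{-M(\lambda|x|)}.$$
Since $1/g$ is entire, $|\partial^\alpha(1/g)(0)|\le C\lambda^{-|\alpha|}\alpha!$. Differentiating $u(y)=\varphi_x(y)/g(y-x)$ at $y=x$ gives $|\partial^\alpha u(x)|\le C(2/\lambda)^{|\alpha|}M_\alpha e^{-M(\lambda|x|)}$. ∎

## 3. Freezing the symbol

From now on, $u$ and $f$ are as in Theorem 1. The assumption $s>d/2$ is used only through $u\in L^2$ and $\hat u\in L^1$. In particular $u$ is bounded, and $u^k\in L^2$ for all $k\ge1$.

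**Proposition 4.** *For extreme $r$, there are a function $\varepsilon(w)\ge 0$ tending to $0$ as $|w|\to\infty$, and numbers $c_k\ge0$ with $c_k^{1/k}\to0$, such that*
$$|Vu(w)|\le CK_r(w)+\varepsilon(w)\sum_{k\ge1}c_k\,\big(K_r*|V(u^k)|\big)(w)\qquad(|w|\ge2R_0).\tag{7}$$

*Proof.* Let $|w|\ge2R_0$. All constants below are independent of $w$ and $k$. Define symbols, depending on $w$, by
$$b_1(y,\eta)=1-\frac{a(y,\eta)}{a(w)},\qquad b_k(y,\eta)=\frac1{a(w)}\sum_{|\beta|=k}p_\beta(y)\quad(k\ge2).$$
Testing (1) against $g_w$ and dividing by $a(w)$ gives
$$Vu(w)=\frac{Vf(w)}{a(w)}+\sum_{k\ge1}\big(\operatorname{Op}(b_k)u^k,g_w\big).\tag{8}$$
Termwise integration is allowed because, by (H4) with $\delta$ small, $\sum_\beta|p_\beta(y)||u(y)|^{|\beta|}\le Ce^{|y|}$. Put
$$\varepsilon(w)=|w|^{-\rho}+\frac{e^{N(m_0|x|/2)}}{|a(w)|}.$$
This tends to $0$ by (H3) and (4).

**Step 1: the symbols are small near $w$.** Put $h=(4H_2\sqrt{2d}\,r)^{-1}$, so that $1/h$ is extreme with $r$. We claim that there are $c_k$ with $c_k^{1/k}\to0$ such that, for all $z\in\mathbb R^{2d}$ and all $\alpha$,
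$$|\partial^\alpha b_k(w+z)|\le\varepsilon(w)\,c_k\,h^{|\alpha|}A_\alpha\,e^{A(r|z|)}.\tag{9}$$

*The case $k=1$, $|z|\le|w|^\rho/2$.* On this ball $|w+z|\ge|w|/2\ge R_0$. So (H2) gives $\big|\nabla\log|a|(w+z)\big|\le C|w|^{-\rho}$, and hence $|a(w+z)|\le C|a(w)|$. By (H2) again,
$$|\partial^\alpha b_1(w+z)|\le C|w|^{-\rho}h^{|\alpha|}A_\alpha\qquad(\alpha\ne0).$$
Since $b_1(w)=0$, it follows that also $|b_1(w+z)|\le C|w|^{-\rho}|z|\le C|w|^{-\rho}e^{A(r|z|)}$.

*The case $k=1$, $|z|>|w|^\rho/2$.* Here $|z|>1/2$, so $|w+z|^\rho\le|w|^\rho+|z|^\rho\le4|z|$. Let $\theta=1+2/\rho$ and define $m$ by $4LH_\theta m^\rho=r$, so that $m$ is extreme with $r$. Put $t=4Lm^\rho|z|$. Then $|w|^\rho\le2|z|\le Ce^{A(t)}$, and $\rho M(m|w+z|)\le A(t)+C$ by (3). Using (H1), $|a(w)|\ge1$ and (2), we get
$$|w|^\rho\,|\partial^\alpha b_1(w+z)|\le Ch^{|\alpha|}A_\alpha e^{\theta A(t)}\le Ch^{|\alpha|}A_\alpha e^{A(r|z|)}.$$

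*The case $k\ge2$.* Let $0<\delta\le\min\{h,\,m_0/4,\,r/(2L)\}$. By (3),
$$N\big(\delta(|x|+|z|)\big)\le N(2\delta|x|)+N(2\delta|z|)\le N(m_0|x|/2)+A(r|z|)+C.$$
There are at most $d^k$ multi-indices of length $k$. So (H4) gives (9) with $C_\delta'(d\delta)^k$ in place of $c_k$. Let $c_k$ be the infimum of these numbers over $\delta$. Then $c_k^{1/k}\to0$, and (9) is proved.

**Step 2: the matrix between Gaussians.** Write $z=(z_1,z_2)$ and $G(y,\eta)=e^{iy\cdot\eta}g(y)g(\eta)$. Inserting the Fourier transform of $g_{w+z}$ and translating both variables gives
$$\big|(\operatorname{Op}(b_k)g_{w+z},g_w)\big|=(2\pi)^{-d/2}\left|\iint b_k\big(w+(y,\eta+z_2)\big)\,G(y,\eta)\,e^{i(y\cdot z_2-\eta\cdot z_1)}\,dy\,d\eta\right|.$$
The integral is a Fourier transform in $Y=(y,\eta)$, evaluated at a point of length $|z|$. We have $A(r(|z|+|Y|))\le A(2r|z|)+2r|Y|$. Hence (9) and Lemma 2, followed by (2) and (3), give
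$$\big|(\operatorname{Op}(b_k)g_{w+z},g_w)\big|\le C\varepsilon(w)c_k\,e^{A(2r|z|)-A(2H_2r|z|)}\le C\varepsilon(w)c_k\,K_{2r/L}(z).\tag{10}$$

**Step 3: conclusion.** For each $k$ there is $\psi\in L^2$ with $(\operatorname{Op}(b_k)v,g_w)=(v,\psi)$ for all $v\in L^2$. For $k=1$ this is the definition of $\operatorname{Op}(a)$ by transposition. For $k\ge2$ take $\psi=\overline{b_k}\,g_w$. So (6) gives
$$(\operatorname{Op}(b_k)u^k,g_w)=\gamma\int V(u^k)(w+z)\,(\operatorname{Op}(b_k)g_{w+z},g_w)\,dz.$$
Insert this and (10) into (8), and bound $Vf$ by Lemma 3(a). Renaming $2r/L$ as $r$ and absorbing a constant into the $c_k$ gives (7). ∎

## 4. Truncated weights

For a weight $\nu$ and a function $U$ on $\mathbb R^{2d}$, put
$$\|U\|_\nu=\sup_x\int|U(x,\xi)|\,e^{\nu(|(x,\xi)|)}\,d\xi.$$

**Proposition 5.** *Suppose that (7) holds. Let $\Omega$ be a weight with $\Omega(t)=o(t)$ as $t\to\infty$ and*
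$$K_r(w)\,e^{\Omega(|w|)}\le C\langle w\rangle^{-2d-1}.\tag{11}$$
*Then $\|Vu\|_\Omega<\infty$.*

*Proof.* There is a constant $C_1$ such that, for every weight $\nu\le\Omega$ and all $v_1,v_2\in L^2\cap L^\infty$,
$$\|K_r*U\|_\nu\le C_1\|U\|_\nu,\qquad\|V(v_1v_2)\|_\nu\le C_1\|Vv_1\|_\nu\|Vv_2\|_\nu.\tag{12}$$
The first inequality follows from subadditivity of $\nu$ and (11). For the second, the Gaussian identity $g=(2/\pi)^{d/2}g^2*g^2$ and the convolution theorem give
$$V(v_1v_2)(x,\xi)=\frac{(2/\pi)^{d/2}}{(2\pi)^d}\iint g(x-y)^2\,Vv_1(y,\eta)\,Vv_2(y,\xi-\eta)\,d\eta\,dy.$$
Now use $|(x,\xi)|\le|x-y|+|(y,\eta)|+|(y,\xi-\eta)|$, subadditivity of $\nu$, and $\int g(y)^2e^{\Omega(|y|)}dy<\infty$.

For $R\ge2R_0$, to be chosen, and $n=0,1,2,\dots$, put
$$\nu_n(t)=\min\{\Omega(t),\,t/R,\,n\},\qquad X_n=\|Vu\|_{\nu_n}.$$
Each $\nu_n$ is a weight. Since $\nu_0=0$, the number $X_0$ does not depend on $R$. It is finite because $|Vu(x,\cdot)|\le(2\pi)^{-d}|\hat u|*\hat g$ and $\hat u\in L^1$. Since $\nu_{n+1}\le\nu_n+1$,
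$$X_{n+1}\le eX_n.\tag{13}$$

On $|w|\le R$ we have $\nu_n(|w|)\le1$. On $|w|>R$ we use (7) and (12). Together these give
$$X_n\le D+\varepsilon_R\,\Phi(X_n),\tag{14}$$
where
$$D=eX_0+C\|K_r\|_\Omega,\qquad\varepsilon_R=\sup_{|w|>R}\varepsilon(w),\qquad\Phi(t)=\sum_{k\ge1}c_k(C_1t)^k.$$
Here $D$ is finite by (11), and $\Phi$ is finite and nondecreasing on $[0,\infty)$. Neither depends on $R$ or $n$. We can therefore fix $R$ so large that
$$\varepsilon_R\,\Phi\big(e(D+1)\big)\le1.$$

We have $X_0\le D+1$. If $X_n\le D+1$, then $X_{n+1}\le e(D+1)$ by (13), and (14) improves this to $X_{n+1}\le D+1$. So $X_n\le D+1$ for all $n$. By monotone convergence, $\|Vu\|_\nu\le D+1$ for $\nu(t)=\min\{\Omega(t),t/R\}$.

Since $\Omega(t)=o(t)$, this $\nu$ equals $\Omega$ outside a bounded interval. Hence $\|Vu\|_\Omega<\infty$. ∎

## 5. Proof of Theorem 1

For $\lambda>0$ put $\Omega(t)=2\omega(\lambda t)$, with $\omega$ from Lemma 1, and put $r=2H_{2d+3}\lambda$. By Lemma 1 and (2),
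$$K_r(w)e^{\Omega(|w|)}\le Ce^{-(2d+3)M(2\lambda|w|)+2M(2\lambda|w|)}\le C\langle w\rangle^{-2d-1}.$$
For extreme $\lambda$, Proposition 4 gives (7) with this $r$, so Proposition 5 gives $\|Vu\|_\Omega<\infty$. Since $\Omega(t)\ge2M(\lambda t)$, Lemma 3(b) shows that $u\in\mathcal S^*$. ∎

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
2. M. Cappiello, S. Pilipović, B. Prangoski, *Semilinear pseudodifferential equations in spaces of tempered ultradistributions*, arXiv:1410.5717; J. Math. Anal. Appl. (2016), doi:10.1016/j.jmaa.2016.04.063.
3. M. Cappiello, S. Pilipović, B. Prangoski, *Parametrices and hypoellipticity for pseudodifferential operators on spaces of tempered ultradistributions*, J. Pseudo-Differ. Oper. Appl. 5 (2014); arXiv:1405.1942.
4. M. Cappiello, T. Gramchev, L. Rodino, *Super-exponential decay and holomorphic extensions for semilinear equations with polynomial coefficients*, J. Funct. Anal. 237 (2006), 634–654.
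5. E. Cordero, F. Nicola, L. Rodino, *Gabor representations of evolution operators*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1209.0945.
6. M. B. Erdoğan, D. Hundertmark, Y.-R. Lee, *Exponential decay of dispersion managed solitons for vanishing average dispersion*, Math. Res. Lett. 18 (2011); arXiv:1009.3707.
7. H. G. Feichtinger, *Banach convolution algebras of Wiener type*, in: Functions, Series, Operators (Budapest, 1980), North-Holland, 1983.
8. K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006), 703–724.
9. K. Gröchenig, G. Zimmermann, *Spaces of test functions via the STFT*, J. Funct. Spaces Appl. 2 (2004), 25–53.
10. B. Prangoski, *Pseudodifferential operators of infinite order in spaces of tempered ultradistributions*, J. Pseudo-Differ. Oper. Appl. 4 (2013), 495–549; arXiv:1303.6064.
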